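# Hydroelastic solitary waves in deep water via Lagrangian formulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-dimensional solitary waves on an ideal fluid covered by a thin elastic sheet, for the full Euler equations. In deep water such waves have been computed numerically, but the modulation equation is defocusing and the known existence proofs do not apply. We prove that uncountably many smooth solitary waves exist in infinite depth, and in every finite depth of at least ten flexural lengths. They are found by minimization on a *Pohozaev mountain* associated with a Lagrangian formulation of the problem, while explicit calibrations prevent the sheet from overturning. We also show that in infinite depth no such family bifurcates from the rest state.

**Contents.** 1. Introduction. 2. The static problem. 3. Lagrange formulation and the Pohozaev mountain. 4. A profile beyond the mountain. 5. Critical points in the product space. 6. Absence of small waves.

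## 1. Introduction

Waves under a floating ice sheet are driven by gravity and by the bending stiffness of the sheet. In the model of Plotnikov and Toland [PT], a massless sheet with curvature $\kappa$ and arclength $s$ exerts a pressure proportional to $\kappa_{ss}+\frac12\kappa^3$. We choose units in which density, gravity and flexural rigidity equal one. An irrotational wave $y=\eta(x)$ travelling with speed $c$ on water of depth $h\in(0,\infty]$ then solves

$$
(P_c)\quad
\begin{cases}
\Delta\psi=0 & \text{in } \mathcal D_\eta=\{-h<y<\eta(x)\},\\
\psi=0 & \text{on } y=-h \ \ (\text{if } h<\infty),\\
\psi=\eta & \text{on } y=\eta(x),\\
\kappa_{ss}+\frac12\kappa^3+\eta+\frac{c^2}{2}\big(|\nabla(\psi-y)|^2-1\big)=0 & \text{on } y=\eta(x).
\end{cases}
$$

Here $c(\psi-y)$ is the stream function in the moving frame. By a *solitary wave* we mean a smooth solution with $\eta\in H^2(\mathbb R)\setminus\{0\}$ and $\nabla\psi\in L^2(\mathcal D_\eta)$, such that $\eta$ and all its derivatives vanish at infinity. Solitary waves are expected below the least speed $c_h$ of linear waves, where

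$$
c_h^2=\inf_{k>0}\,(k^3+k^{-1})\tanh kh,\qquad c_\infty^2=4\cdot3^{-3/4},\qquad c_\infty\approx1.3247 .
$$

There are two regimes. In moderate depth, small wave packets with speed close to $c_h$ obey a focusing nonlinear Schrödinger equation. Groves, Hewer and Wahlén [GHW] constructed small solitary waves throughout this regime, which corresponds to $h$ below approximately $233$. See also Ahmad and Groves [AG] for an approach by spatial dynamics.

In larger depth, and for $h=\infty$, that equation is defocusing and has no soliton to perturb. Nevertheless Milewski, Vanden-Broeck and Wang [MVW] found deep-water solitary waves numerically for a related plate model, and observed that they occur only at finite amplitude. Guyenne and Părău [GP] computed such waves for $(P_c)$; see also [GWV].

To our knowledge, proving that these waves exist has remained an open problem. The deep-water existence results for capillary-gravity waves [IK, GW] concern small waves in a focusing regime, and the non-perturbative hydroelastic theory of Toland [To] concerns periodic waves. We refer to [IPTT] for the existence question without a sheet.

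Solutions of $(P_c)$ are critical points of $E+V-c^2M$, where

$$
E(\eta)=\frac12\int\kappa^2ds=\frac12\int_{\mathbb R}\frac{\eta''^2}{(1+\eta'^2)^{5/2}}\,dx,\qquad
V(\eta)=\frac12\int_{\mathbb R}\eta^2dx,\qquad
M(\eta)=\frac12\int_{\mathcal D_\eta}|\nabla\psi|^2,
$$

and $\psi$ solves the first three equations of $(P_c)$. Our existence results are the following.

**Theorem 1.1.** *Let $h=\infty$. For every $c_0\in[\frac54,c_\infty)$ there is a solitary wave with speed $c\in(0,c_0]$ such that*
$$c_\infty^2\,E(\eta)^{1/4}V(\eta)^{3/4}=c_0^2\,M(\eta).$$
*These waves are bounded in $H^2(\mathbb R)$ uniformly in $c_0$.*

**Theorem 1.2.** *Let $10\le h<\infty$. Then $c_h>1.324$, and for every $c_0\in[1.32,c_h)$ there is a solitary wave with speed $c\in(0,c_0]$ such that $E(\eta)+V(\eta)=c_0^2M(\eta)$.*

In both cases the profile determines $c_0$, so we obtain uncountably many geometrically distinct waves. Together with [GHW], these theorems give solitary waves in every depth. The next result shows that the amplitudes in Theorem 1.1 stay away from zero as $c_0\to c_\infty$.

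**Theorem 1.3.** *Let $h=\infty$. For every $B>0$ there is $\delta>0$ such that each solitary wave with $0\le c\le c_\infty$ and $\|\eta\|_{H^2}\le B$ satisfies $\|\eta\|_\infty\ge\delta$.*

Our approach resembles, and takes its terminology from, the work of Cingolani, Gallo and Tanaka [CGT] on normalized solutions of fractional scalar field equations, which builds on [HT]. There the multiplier is an unknown in a product space, and a solution is found at the lowest level of the *Pohozaev mountain*, the boundary of the region where a Pohozaev functional is positive.

We state our minimization problem in these terms, using an auxiliary Lagrangian. In deep water its height on the mountain is a multiple of the dilation invariant quantity $E^{3/4}V^{1/4}$, and below an explicit level this quantity bounds the slope of the sheet. We then reach the lowest level by direct minimization, as in the planar scalar field theory [BGK, BL], in place of the deformation argument of [CGT]. In finite depth the same scheme works without dilations, on a shorter parameter range.

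The speed $c$ is determined by a multiplier and is not prescribed. We do not claim symmetry or stability of the waves. One step, Proposition 4.1, contains a finite calculation with rational numbers, for which we give the data and the remainder bounds.

Section 2 contains the estimates for a sheet at rest. In Section 3 we introduce the Lagrangian and the mountain, and in Section 4 we bound the lowest level from above. Theorems 1.1 and 1.2 are proved in Section 5, and Theorem 1.3 in Section 6.

## 2. The static problem

Set $K=E+V$. For $\eta\in H^2(\mathbb R)$ we write $y=\eta$ and $\theta=\arctan\eta'$ along the graph, so that $\theta_s=\kappa$, $y_s=\sin\theta$ and

$$K=\int e\,ds,\qquad e=\tfrac12\kappa^2+\tfrac12y^2\cos\theta\ge0 .$$

We denote by $K_I$ the contribution of $x\in I$. Put

$$\sigma=\sin\frac\theta2,\qquad \tau=\cos\frac\theta2,\qquad \Lambda=8\tau-y^2,$$

$$U(\theta,y)=2\sigma y+\tfrac16\big(8^{3/2}-\Lambda^{3/2}\big),\qquad W(\theta,y)=\tfrac83\sigma^3-y\sin\theta .$$

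The function $U$ was derived from the explicit folds of Diamant and Witten [DW], who showed that the static equation is integrable.

Where $\Lambda>0$ we have $U_\theta=\tau y+\sigma\sqrt\Lambda$ and $U_y=2\sigma+\frac12y\sqrt\Lambda$. Hence $\frac12U_\theta^2-U_y\sin\theta=\frac12y^2\cos\theta$, and

$$e+\frac{dU}{ds}=\tfrac12(\kappa+U_\theta)^2\ge0. \tag{2.1}$$

Similarly, from $W_\theta=4\sigma^2\tau-y\cos\theta$ we get

$$e-\frac{dW}{ds}=\tfrac12(\kappa-W_\theta)^2+\sigma^2\cos\theta\,(y+2\tau)^2\ge0. \tag{2.2}$$

Integrating (2.1) for $\eta$ and for its reflection gives

$$K_{(x,\infty)}\ge U(\theta(x),\eta(x)),\qquad K_{(-\infty,x)}\ge U(-\theta(x),\eta(x)), \tag{2.3}$$

provided $\Lambda>0$ on the half-line concerned. Note that $|y|\le\sqrt5$ implies $\Lambda\ge4\sqrt2-5>0$.

**Lemma 2.1.** *If $K(\eta)\le4.7$, then $\|\eta\|_\infty<\sqrt5$.*

**Proof.** Suppose that $|\eta|$ attains a maximum $\ge\sqrt5$ at $x_0$. Let $x_1\le x_0$ be the first point where $|\eta|=\sqrt5$, let $x_2\in[x_1,x_0]$ be the first zero of $\theta$ in that interval, and put $\theta_1=|\theta(x_1)|$. By (2.3),

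$$K_{(-\infty,x_1)}\ge\tfrac16(8^{3/2}-3^{3/2})-2\sqrt5\sin\frac{\theta_1}2 .$$

On $[x_1,x_2]$ we have $|\eta|\ge\sqrt5$, so $e\ge\sqrt5\,|\kappa|\sqrt{\cos\theta}$. Since $\cos\frac t2\ge\sqrt{\cos t}$ and $\int_0^{\pi/2}\sqrt{\cos t}\,dt=1.198\ldots$, we obtain

$$K_{(-\infty,x_0)}\ge\tfrac16(8^{3/2}-3^{3/2})-\sqrt5\int_0^{\pi/2}\Big(\cos\frac t2-\sqrt{\cos t}\Big)dt>2.4 .$$

The same holds on $(x_0,\infty)$, a contradiction. ∎

**Proposition 2.2.** *There is a constant $C_0$ such that $\|\eta'\|_\infty\le C_0$ in each of the following cases:*

(i) $K(\eta)\le3$;

(ii) *$\eta$ is even and $K(\eta)\le4.7$.*

**Proof.** By Lemma 2.1, (2.3) holds at every point. Adding the two inequalities gives

$$K\ge\tfrac13\big(8^{3/2}-(8\tau)^{3/2}\big).$$

The right side tends to $3.057\ldots$ as $|\theta|\to\pi/2$, which proves (i).

For (ii) it suffices, after changing the sign of $\eta$ if necessary, to consider $x>0$ with $\theta(x)>0$. Since $\theta(0)=0$ and $W(0,y)=0$, (2.2) gives $K_{(0,x)}\ge W(\theta,y)$. Using $\Lambda^{3/2}\le\sqrt{8\tau}\,\Lambda$ and minimizing over $y$, we find

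$$
\begin{aligned}
\tfrac12K\ge W+U&\ge\tfrac83\sigma^3+\tfrac16\big(8^{3/2}-(8\tau)^{3/2}\big)+2\sigma(1-\tau)y+\tfrac16\sqrt{8\tau}\,y^2\\
&\ge\tfrac83\sigma^3+\tfrac16\big(8^{3/2}-(8\tau)^{3/2}\big)-\frac{6\sigma^2(1-\tau)^2}{\sqrt{8\tau}} .
\end{aligned}
$$

As $\theta\to\pi/2$ the last expression tends to $2.363\ldots>2.35$. ∎

**Proposition 2.3.** *There is no solitary wave with $c=0$ and $K(\eta)\le4.7$.*

**Proof.** Such a wave solves $\kappa_{ss}+\frac12\kappa^3+y=0$, so $\theta$ and $y$ are analytic in $s$. Differentiation and the decay at infinity give the two first integrals (cf. [DW])

$$2\kappa_s\sin\theta=\kappa^2\cos\theta-y^2,\qquad \tfrac12\kappa_s^2+\tfrac18\kappa^4+y\kappa=2\sigma^2 .$$

Eliminating $\kappa_s$ yields $(\kappa^2+y^2)^2=4\tau^2(\kappa y-4\sigma^2)^2$. Where $\theta\ne0$, the factor $\kappa^2+y^2-2\tau\kappa y+8\tau\sigma^2$ is positive. Thus the other factor vanishes there, that is,

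$$(\kappa+\tau y)^2=\sigma^2\Lambda .$$

We have $\Lambda>0$ by Lemma 2.1. By analyticity, $\kappa+\tau y=\pm\sigma\sqrt\Lambda$ on $\mathbb R$ with one fixed sign. Therefore

$$\Lambda_s=-4\sigma(\kappa+\tau y)=\mp4\sigma^2\sqrt\Lambda .$$

Since $\Lambda\to8$ at both ends, $\sigma\equiv0$, and so $\eta\equiv0$. ∎

## 3. Lagrange formulation and the Pohozaev mountain

### 3.1. Functional setting

From now on $10\le h\le\infty$ and $X=\{\eta\in H^2(\mathbb R):\|\eta\|_\infty<h\}$. Setting $u(x,y)=\psi\big(x,y+(1+y/h)\eta(x)\big)$, we have

$$M(\eta)=\frac12\min\Big\{\int_{\mathbb R\times(-h,0)}\mathsf A_\eta\nabla u\cdot\nabla u\ :\ u(\cdot,0)=\eta,\ u(\cdot,-h)=0\Big\}. \tag{3.1}$$

For $h=\infty$ we read $y/h=0$ and omit the last condition. The positive definite matrix $\mathsf A_\eta$ is an analytic function of $(y/h,\eta(x),\eta'(x))$, and it is the identity where $\eta=\eta'=0$. By the Lax–Milgram theorem, $M$ is analytic on $X$. For small $\|\eta\|_{W^{1,\infty}}$, with the unitary Fourier transform,

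$$M(\eta)=\big(1+O(\|\eta\|_{W^{1,\infty}})\big)\,\frac12\int|k|\coth(|k|h)\,|\hat\eta|^2dk. \tag{3.2}$$

Extending $\psi$ by zero shows that $M$ in finite depth is at least $M$ in infinite depth.

**Lemma 3.1.** *For $c\ge0$, the solitary waves in $X$ are exactly the nonzero critical points of $K-c^2M$.*

**Proof.** Since $H^2(\mathbb R)\subset C^{1,1/2}(\mathbb R)$, Schauder estimates show that $\nabla\psi$ is bounded and uniformly Hölder continuous up to the boundary. For $\phi\in C_c^\infty(\mathbb R)$, Hadamard's formula gives

$$M'(\eta)\phi=\frac12\int\big(1-|\nabla(\psi-y)|^2\big)\Big|_{y=\eta}\,\phi\,dx .$$

With $a(p)=(1+p^2)^{-5/2}$, criticality therefore means

$$\big(a(\eta')\eta''\big)''-\tfrac12\big(a'(\eta')\eta''^2\big)'=-\eta+\tfrac{c^2}2\big(1-|\nabla(\psi-y)|^2\big).$$

For smooth $\eta$ the left side equals $\kappa_{ss}+\frac12\kappa^3$.

At a critical point, this equation first gives $(a(\eta')\eta'')'\in L^1_{loc}$. We then obtain in turn $\eta\in C^2$, $\eta\in C^3$ and $\eta\in C^{4,1/2}$, and all higher regularity by Schauder estimates. The bounds are uniform on unit intervals, so all derivatives vanish at infinity by interpolation. ∎

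### 3.2. The mountain

For $\rho>0$ let $\eta_\rho(x)=\rho\,\eta(x/\rho)$. This dilation preserves slopes and multiplies $E$ by $\rho^{-1}$ and $V$ by $\rho^3$. If $h=\infty$, it multiplies $M$ by $\rho^2$. In that case we define

$$S(\eta)=\min_\rho K(\eta_\rho)=c_\infty^2E^{3/4}V^{1/4},\qquad N(\eta)=\min_\rho\rho^{-2}K(\eta_\rho)=c_\infty^2E^{1/4}V^{3/4}.$$

If $h<\infty$, we set $S=N=K$. In both cases $S$ and $N$ are continuous, nondecreasing and superadditive functions of $(E,V)$, and Proposition 2.2 holds with $S$ in place of $K$.

Fix $c_0\in(0,c_h)$. On the product space $\mathbb R\times X$ we consider

$$\mathcal I(\lambda,\eta)=S(\eta)+e^\lambda\mathcal P(\eta),\qquad \mathcal P=N-c_0^2M .$$

In deep water $\mathcal I(\lambda,\eta_\rho)=\mathcal I(\lambda+2\log\rho,\eta)$. Thus the equation $\partial_\lambda\mathcal I=0$, namely $\mathcal P=0$, is also the Pohozaev identity of $\mathcal I(\lambda,\cdot)$. Following [CGT], we set

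$$\Omega=\{\eta\in X:\mathcal P(\eta)>0\}\cup\{0\}$$

and call $\mathbb R\times\partial\Omega$ the Pohozaev mountain. The next lemma shows that $\Omega$ is open, so that $\mathcal I=S$ on the mountain.

**Lemma 3.2.** *For every $B>0$ there is $\delta>0$ such that $\eta\in\Omega$ whenever $\|\eta\|_{H^2}\le B$ and $\|\eta\|_\infty\le\delta$.*

**Proof.** By interpolation, $\|\eta\|_{W^{1,\infty}}\to0$ as $\delta\to0$. Then (3.2) gives $c_h^2M\le(1+o(1))N$. Here we use Hölder's inequality if $h=\infty$, and the definition of $c_h$ otherwise. Since $c_0<c_h$, the claim follows. ∎

The equation $\partial_\eta\mathcal I=0$ reads $\nu S'+\mathcal P'=0$ with $\nu=e^{-\lambda}$. We also allow the limiting value $\nu=0$.

**Proposition 3.3.** *Let $\eta\in X\setminus\{0\}$ satisfy $\nu S'(\eta)+\mathcal P'(\eta)=0$ with $\nu\ge0$.*

(i) *If $h<\infty$, then $\eta$ is a solitary wave with speed $c\in(0,c_0]$.*

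(ii) *If $h=\infty$ and $E(\eta)=V(\eta)$, the same is true of $\eta_\rho$ for some $\rho$ with $\frac13\le\rho^4\le3$.*

**Proof.** In case (i) we have $K'=c^2M'$ with $c^2=c_0^2/(1+\nu)$. In case (ii),

$$\alpha E'(\eta)+\gamma V'(\eta)=c_0^2M'(\eta),\qquad \alpha=\tfrac14c_\infty^2(1+3\nu),\quad\gamma=\tfrac14c_\infty^2(3+\nu).$$

For $\rho^4=\gamma/\alpha$, the function $\eta_\rho$ is a critical point of $K-c^2M$ with

$$c^2=c_0^2\,\alpha^{-1/4}\gamma^{-3/4}=c_0^2\,(1+3\nu)^{-1/4}(1+\nu/3)^{-3/4}.$$

Lemma 3.1 completes the proof. ∎

## 4. A profile beyond the mountain

We need an even profile outside $\Omega$ with $S<4.7$. We construct it by a conformal map, for which the three functionals can be expressed through Taylor coefficients, as in Babenko's formulation [Ba].

**Proposition 4.1.** *Let $h=\infty$. There is an even $\eta^*\in H^2(\mathbb R)$ with*

$$E(\eta^*)<3.921\,\pi,\qquad V(\eta^*)<0.00462\,\pi,\qquad M(\eta^*)>0.02838\,\pi .$$

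**Proof. Step 1: the profile.** Set

$$P(t)=\frac{7+13t+13t^2+6t^3}{200},\qquad g(t)=1+(1+t)^2P(t)=\frac{207+27t+46t^2+45t^3+25t^4+6t^5}{200}.$$

We claim that $|\arg g|<\pi/4$ for $|t|\le1$. If $\operatorname{Re}t\le0$, then $|g-1|\le0.39$. If $\operatorname{Re}t\ge0$, then

$$\operatorname{Re}g-|\operatorname{Im}g|\ge1.035-0.135-0.61\sqrt2>0 .$$

Define $Y$ near the closed unit disc by

$$Y'=2\Big(\frac Pg+\frac P{g^2}\Big),\qquad Y(-1)=0 .$$

For $\operatorname{Im}\zeta\le0$ put

$$t=\frac{1-i\zeta}{1+i\zeta},\qquad z(\zeta)=\zeta-iY(t).$$

Then $z'=1-\frac12(1+t)^2Y'=g^{-2}$, whose real part is bounded below by a positive constant. Moreover $z-\zeta$ is analytic and vanishes at infinity. Hence $z$ maps the lower half-plane conformally onto $\mathcal D_{\eta^*}$ for a smooth $\eta^*\in H^2(\mathbb R)$. This function is even because $Y$ has real coefficients, and $\psi\circ z=-\operatorname{Re}Y$.

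On the boundary we write $\zeta=\xi=\tan\frac\varphi2$ and $t=e^{-i\varphi}$. Then

$$y=-\operatorname{Re}Y,\qquad dx=d\xi-\operatorname{Re}(tY')\,d\varphi,\qquad d\xi=\frac{2\,d\varphi}{|1+t|^2},\qquad \theta_\varphi=2\operatorname{Re}\frac{tg'}g .$$

**Step 2: the bending energy.** Let $f=(1+t)g'$ and $\ell=f^2/g$, and denote Taylor coefficients by subscripts. Since $|1+t|^2=(1+t)^2/t$ on the circle,

$$E=\frac14\int_{-\pi}^\pi\theta_\varphi^2\,|1+t|^2|g|^2d\varphi=\frac12\int_{-\pi}^\pi\big(|f|^2+\operatorname{Re}(t\ell\bar g)\big)d\varphi=\pi\Big(\sum_{n=0}^5f_n^2+\sum_{n=0}^4\ell_ng_{n+1}\Big).$$

Here $(f_n)=(0.135,\,0.595,\,1.135,\,1.175,\,0.65,\,0.15)$ and, to four decimals,

$$(\ell_0,\dots,\ell_4)=(0.0176,\ 0.1529,\ 0.6143,\ 1.4936,\ 2.3985).$$

The two sums are $3.4861$ and $0.4344\ldots$, which proves the bound for $E$.

**Step 3: formulas for $M$ and $V$.** Write

$$Y=\sum_{n\ge0}y_nt^n,\qquad \frac{Y}{1+t}=\sum_{n\ge0}u_nt^n,\qquad d_n=\sum_{i=1}^{n-1}y_iy_{n-i}.$$

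Then $u_n=\sum_{j>n}(-1)^{j-n-1}y_j$ and $y_0=u_0$. By conformal invariance,

$$M=\frac\pi2\,m,\qquad m=\sum_{n\ge1}ny_n^2. \tag{4.1}$$

Since $Y^2=O(|\zeta|^{-2})$, we have $\int Y^2d\xi=0$. Thus $\int(\operatorname{Re}Y)^2d\xi=\frac12\int|Y|^2d\xi=2\pi\sum u_n^2$. Expanding the remaining part of $\frac12\int y^2dx$ in cosines gives

$$\frac V\pi=\sum_{n\ge0}u_n^2-u_0m-\frac12T,\qquad T=\sum_{n\ge2}ny_nd_n. \tag{4.2}$$

**Step 4: the coefficients.** Let $p=P/g$ and $q=p/g$, so that $y_{n+1}=2(p_n+q_n)/(n+1)$. We have

$$207p_n=200P_n-27p_{n-1}-46p_{n-2}-45p_{n-3}-25p_{n-4}-6p_{n-5}, \tag{4.3}$$

and $q_n$ obeys the same recursion with source $200p_n$. Let $\tilde u_n$ be the sum defining $u_n$, restricted to $j\le25$. The entries below are in units of $10^{-6}$, with error less than one unit.

| $n$ | $p_n$ | $q_n$ | $y_{n+1}$ | $\tilde u_n$ |
|--:|--:|--:|--:|--:|
| 0 | 33816 | 32673 | 132979 | 65482 |
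| 1 | 58391 | 52155 | 110546 | 67497 |
| 2 | 47671 | 31995 | 53111 | 43049 |
| 3 | 2440 | −20508 | −9034 | 10062 |
| 4 | −27690 | −46472 | −29665 | −19095 |
| 5 | −15326 | −18390 | −11239 | −10569 |
| 6 | 172 | 11974 | 3470 | −669 |
| 7 | 7726 | 21642 | 7342 | 4140 |
| 8 | 5559 | 10092 | 3478 | 3202 |
| 9 | 174 | −4993 | −964 | 276 |
| 10 | −2514 | −9639 | −2210 | −1240 |
| 11 | −1857 | −4583 | −1073 | −970 |
| 12 | −132 | 1851 | 264 | −103 |
| 13 | 794 | 3950 | 678 | 368 |
| 14 | 628 | 1985 | 348 | 310 |
| 15 | 67 | −641 | −72 | 38 |
| 16 | −251 | −1550 | −212 | −110 |
| 17 | −211 | −821 | −115 | −102 |
| 18 | −30 | 207 | 19 | −13 |
| 19 | 79 | 589 | 67 | 32 |
| 20 | 71 | 330 | 38 | 35 |
| 21 | 13 | −63 | −5 | 3 |
| 22 | −25 | −218 | −21 | −7 |
| 23 | −24 | −129 | −13 | −14 |
| 24 | −5 | 17 | 1 | 1 |

Taking absolute values in (4.3) and summing over $n\ge25$ gives

$$58\sum_{n\ge25}|p_n|\le149|p_{24}|+122|p_{23}|+76|p_{22}|+31|p_{21}|+6|p_{20}|.$$

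The same inequality holds for $q$, with the extra term $200\sum_{n\ge25}|p_n|$ on the right. The two tails are therefore less than $0.00012$ and $0.0011$, and

$$\sum_{n\ge26}n|y_n|<0.0025,\qquad \sup_n|u_n-\tilde u_n|<10^{-4},\qquad\sum_n|u_n-\tilde u_n|<0.0025. \tag{4.4}$$

**Step 5: conclusion.** The table gives $\sum\tilde u_n^2<0.011307$ and $\sum|\tilde u_n|<0.23$. With (4.4), and using the first twelve terms of $m$, we get

$$\sum u_n^2<0.01136,\qquad u_0>0.0653,\qquad m>0.05676 .$$

In units of $10^{-6}$, the terms of $T$ with $2\le n\le12$ are

$$3910,\ 4684,\ -952,\ -1385,\ 476,\ -255,\ -272,\ 65,\ -39,\ -46,\ 8,$$

and their sum is $0.006194\ldots$. For $n\ge13$,

$$|d_n|\le2\Big(\sum_{j\ge1}y_j^2\Big)^{1/2}\Big(\sum_{j\ge7}y_j^2\Big)^{1/2}<2\,(0.185)(0.0093),$$

while $\sum_{n\ge13}n|y_n|<0.031$. Hence $T>0.00608$. Now (4.1) gives the bound for $M$, and (4.2) gives

$$V/\pi<0.01136-0.0037-0.00304=0.00462 .\qquad∎$$

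**Corollary 4.2.** *Let $h$ and $c_0$ be as in Theorem 1.1 or Theorem 1.2. Then there is an even $\eta\in X\setminus\Omega$ with $S(\eta)<4.7$.*

**Proof.** Take $\eta=\eta^*_\rho$ with $\rho=5.5$. Then

$$S(\eta)\le K(\eta)<1.482\,\pi<4.66,$$

so $\eta\in X$ by Lemma 2.1. If $h<\infty$, we have $M(\eta)>0.858\,\pi$, whence $K<1.73M<c_0^2M$. If $h=\infty$, the quotient $N/M$ is dilation invariant and

$$\Big(\frac NM\Big)^4<\frac{256}{27}\cdot\frac{3.921\cdot0.00462^3}{0.02838^4}<5.7<\Big(\frac54\Big)^8 .$$

In both cases $\mathcal P(\eta)<0$. ∎

## 5. Critical points in the product space

### 5.1. Splitting

Fix an even $\chi\in C_c^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-1,1]$.

**Lemma 5.1.** *Let $\eta_n\rightharpoonup\eta$ in $H^2(\mathbb R)$, with $\sup_n\|\eta_n\|_\infty<h$. Let $R_n\to\infty$ so slowly that the $H^1$ and $C^1$ norms of $\eta_n-\eta$ on $[-2R_n,2R_n]$ tend to zero. Then $v_n=(1-\chi(\cdot/R_n))\eta_n$ satisfies*

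$$E(\eta_n)\ge E(\eta)+E(v_n)+o(1),\qquad V(\eta_n)\ge V(\eta)+V(v_n)+o(1),$$
$$M(\eta_n)\le M(\eta)+M(v_n)+o(1).$$

**Proof.** By weak lower semicontinuity, the region $|x|<R_n$ contributes at least $E(\eta)+o(1)$ to $E(\eta_n)$. On $R_n<|x|<2R_n$, the $H^1$ and $C^1$ norms of $\eta_n$ tend to zero, and $v_n''=(1-\chi(\cdot/R_n))\eta_n''+o(1)$ in $L^2$. For $|x|>2R_n$ we have $v_n=\eta_n$. This proves the inequality for $E$, and the one for $V$ follows in the same way.

Let $w$ and $w_n$ be the minimizers in (3.1) for $\eta$ and $v_n$. For $|x|<R_n$, the function $w_n$ is harmonic and vanishes on the horizontal boundaries. By odd reflection and the mean value inequality for $|\nabla w_n|^2$,

$$\int_{-h}^0|\nabla w_n(x,y)|^2dy\le\frac C{R_n}\qquad\text{for }|x|\le R_n/2 .$$

Thus $\nabla w_n$ is bounded in $L^2$, and it tends to zero in $L^2$ on each fixed vertical strip. In particular $\int|\nabla w||\nabla w_n|\to0$.

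The function $r_n=\eta_n-\eta-v_n$ tends to zero in $H^1\cap W^{1,\infty}$. Hence $\mathsf A_{\eta_n}\to\mathsf A_\eta$ boundedly and pointwise, and

$$|\mathsf A_{\eta_n}-\mathsf A_{v_n}|\le C(|\eta|+|\eta'|)+o(1).$$

The last inequality of the lemma now follows by using $w+w_n+r_n(x)(1+y)_+$ as a competitor in (3.1) for $\eta_n$. ∎

### 5.2. The lowest level

Let $h$ and $c_0$ be as in Theorem 1.1 or Theorem 1.2. Let $X_e$ be the set of even functions in $X$, and define

$$b=\inf_{X\setminus\Omega}S,\qquad b_e=\inf_{X_e\setminus\Omega}S .$$

By Corollary 4.2, $b\le b_e<4.7$. We need both levels because the two thresholds in Proposition 2.2 differ.

**Proposition 5.2.** *At least one of $b$ and $b_e$ is attained.*

**Proof. Step 1: boundedness and nonvanishing.** If $b\le b_e/2$, put $Z=X$ and $\beta=b<3$. Otherwise put $Z=X_e$ and $\beta=b_e$. Let $(\eta_n)\subset Z\setminus\Omega$ satisfy $S(\eta_n)\to\beta$. If $h=\infty$, we dilate so that $E(\eta_n)=V(\eta_n)$.

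In every case $E(\eta_n)$ and $V(\eta_n)$ are bounded, and the slopes are bounded by Proposition 2.2. So $(\eta_n)$ is bounded in $H^2(\mathbb R)$. If $h<\infty$, Lemma 2.1 also gives $\|\eta_n\|_\infty<\sqrt5$.

By Lemma 3.2 there are points $x_n$ with $|\eta_n(x_n)|\ge\delta>0$. Along a subsequence, $\eta_n(\cdot+x_n)\rightharpoonup\eta\ne0$.

**Step 2: removing the limit.** If $Z=X$, we may translate and take $x_n=0$. If $Z=X_e$ and $(x_n)$ is bounded, the untranslated sequence has a nonzero weak limit, which we call $\eta$. In these two cases we apply Lemma 5.1 once and put $j=1$.

In the remaining case $Z=X_e$, and we may assume $x_n\to+\infty$. We apply Lemma 5.1 around $x_n$ and then around $-x_n$, with the same $R_n\le x_n/2$, and put $j=2$. The second limit is the reflection of $\eta$, and the final remainder is even.

In all cases, superadditivity of $S$ and $N$ yields a remainder $v_n\in Z$ with

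$$\beta\ge jS(\eta)+S(v_n)+o(1),\qquad 0\ge\mathcal P(\eta_n)\ge j\mathcal P(\eta)+\mathcal P(v_n)+o(1). \tag{5.1}$$

**Step 3: conclusion.** Suppose $\mathcal P(\eta)>0$. Then $\mathcal P(v_n)<0$ for large $n$, so $v_n\in Z\setminus\Omega$ and $S(v_n)\ge\beta$. This contradicts (5.1), because $S(\eta)>0$.

Hence $\eta\notin\Omega$ and $jS(\eta)\le\beta$. If $j=2$, we get $b\le b_e/2$, contrary to the choice $Z=X_e$. So $j=1$, $\eta\in Z$, and $\eta$ attains $\beta$. ∎

**Proof of Theorems 1.1 and 1.2.** Treating $k\ge\frac12$ and $k\le\frac12$ separately gives $c_h^2\ge c_\infty^2\tanh5>1.324^2$ for $h\ge10$.

Let $\eta$ be the minimizer from Proposition 5.2, dilated so that $E(\eta)=V(\eta)$ if $h=\infty$. By the Fritz John multiplier rule there are $\nu_0,\nu_1\ge0$, not both zero, such that

$$\nu_0S'(\eta)+\nu_1\mathcal P'(\eta)=0,\qquad\nu_1\mathcal P(\eta)=0 .$$

If the minimization was over $X_e$, the first equation also holds in odd directions, by reflection invariance.

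Suppose $\nu_1=0$, so that $S'(\eta)=0$. If $h<\infty$, this says $K'(\eta)=0$. If $h=\infty$, choose $\rho$ with $K(\eta_\rho)=S(\eta)$. Since $K\ge S$, we then have $K'(\eta_\rho)=S'(\eta_\rho)=0$. In either case Lemma 3.1 gives a solitary wave with $c=0$ and $K<4.7$, which Proposition 2.3 excludes.

Thus $\nu_1>0$ and $\mathcal P(\eta)=0$. Proposition 3.3 gives a solitary wave with speed in $(0,c_0]$, and $\mathcal P=0$ is the identity stated in the theorems. For $h=\infty$, the uniform $H^2$ bound follows from $E(\eta)=V(\eta)<4.7/c_\infty^2$, $\|\eta'\|_\infty\le C_0$ and $\frac13\le\rho^4\le3$. ∎

## 6. Absence of small waves

In this section $h=\infty$, and $D$ is the Fourier multiplier with symbol $|\xi|$. We separate the carrier frequency from the rest of the profile, as in [GW, GHW], and use the defocusing sign to obtain a contradiction.

The matrix $\mathsf A_\eta$ is now a polynomial in $\eta'$. For small $\|\eta'\|_\infty$, a Neumann series in (3.1) gives $M=\sum_{n\ge2}M_n$. Here $M_n(\eta)=m_n(\eta,\dots,\eta)$ for translation invariant multilinear forms satisfying

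$$|m_n(f_1,\dots,f_n)|\le C^n\|f_1\|_{H^1}\|f_2\|_{H^1}\prod_{j\ge3}\|f_j'\|_\infty. \tag{6.1}$$

We have $M=\frac12\int\eta\,G(\eta)\eta$, where $G$ is the Dirichlet–Neumann operator. Its expansion [CS] gives

$$M_2=\frac12\int\eta D\eta,\qquad M_3=\frac12\int\eta\big(\eta'^2-(D\eta)^2\big),\qquad M_4=\frac12\int\big((\eta D\eta)\,D(\eta D\eta)+\eta^2\eta''D\eta\big).$$

The functional $E$ has no terms of odd degree, and its quartic part is $E_4=-\frac54\int\eta'^2\eta''^2$. The quadratic part of $L_c=K-c^2M$ is

$$Q_c(\eta)=\frac12\int\big(1+\xi^4-c^2|\xi|\big)|\hat\eta|^2d\xi .$$

Put $k=3^{-1/4}$, so that $c_\infty^2k=\frac43$. The symbol $\mu(\xi)=1+\xi^4-c_\infty^2|\xi|$ is positive except for double zeros at $\pm k$, and $\mu(2k)=\frac{11}3$.

**Proof of Theorem 1.3.** Suppose there is a sequence of solitary waves with $0\le c\le c_\infty$, $\|\eta\|_{H^2}\le B$ and $\|\eta\|_\infty\to0$. We omit the index. Then $\|\eta'\|_\infty\to0$, and

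$$0=L_c'(\eta)\eta=2Q_c(\eta)+o(\|\eta\|_{H^2}^2).$$

This forces $c\to c_\infty$.

**Step 1: decomposition.** Write $\eta=\eta_1+\eta_2$, where $\hat\eta_1$ is the restriction of $\hat\eta$ to $\big||\xi|-k\big|<k/10$. Then $\eta_1=\operatorname{Re}Z$ with $Z=Ae^{ikx}$ and $\operatorname{supp}\hat A\subset[-k/10,k/10]$. Set

$$\varepsilon=\|A\|_\infty+\|\eta_2\|_{W^{1,\infty}},\qquad J=\|A'\|_2^2+\|A\|_4^4+\|\eta_2\|_{H^2}^2>0 .$$

The function $Z$ is the convolution of $\eta$ with an $L^{4/3}$ kernel, so $\|A\|_\infty\le C\|\eta\|_4\to0$. By Bernstein's inequality every derivative of $Z$ is $O(\|A\|_\infty)$, and hence $\varepsilon\to0$. Moreover $\|A\|_\infty^3\le3\|A\|_4^2\|A'\|_2$ and $J$ is bounded. Therefore $\varepsilon^3\le CJ$, and

$$\varepsilon^4+\varepsilon^2\|\eta_2\|_{H^2}=o(J). \tag{6.2}$$

We now expand the identity $L_c'(\eta)(\eta_1+2\eta_2)=0$. A multilinear term of $L_c$ with $i$ copies of $\eta_1$ and $j$ copies of $\eta_2$ enters with the factor $i+2j$.

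**Step 2: negligible terms.** The terms of degree at least six contribute $O(\varepsilon^4)$. Translation invariance gives $M_3(\eta_1)=M_5(\eta_1)=0$, because three or five frequencies of $\eta_1$ cannot sum to zero. By (6.1), the other quintic terms are $O(\varepsilon^2\|\eta_2\|_{H^2})$.

The same bound holds for the quartic terms containing $\eta_2$. For $E_4$ and the second part of $M_4$ it follows from Hölder's inequality. For the first part of $M_4$, observe that $\|\eta_iD\eta_j\|_{H^1}$ is always $O(\varepsilon)$, and is $O(\varepsilon\|\eta_2\|_{H^2})$ if $i=2$ or $j=2$.

Finally, the cubic terms with at least two copies of $\eta_2$ are $O(\varepsilon\|\eta_2\|_{H^2}^2)$. By (6.2), all the terms in this step are $o(J)$.

**Step 3: principal terms.** Derivatives falling on $A$ produce errors $O(\varepsilon J)$. We may therefore use

$$\eta_1'^2-(D\eta_1)^2\simeq-k^2\operatorname{Re}Z^2,\qquad \eta_1^2=\tfrac12\big(|A|^2+\operatorname{Re}Z^2\big),\qquad \eta_1D\eta_1\simeq k\eta_1^2,$$

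and let $D$ act as $0$ on $|A|^2$ and as $2k$ on $\operatorname{Re}Z^2$. The part of $M_3$ that is linear in $\eta_2$ equals

$$\int\eta_2\Big(\tfrac12\eta_1'^2-\tfrac12(D\eta_1)^2-\tfrac12(\eta_1^2)''-D(\eta_1D\eta_1)\Big)=-\frac{k^2}2\int\eta_2\operatorname{Re}Z^2+o(J).$$

In the same way,

$$M_4(\eta_1)=-\frac{k^3}{16}\|A\|_4^4+o(J),\qquad E_4(\eta_1)=-\frac{5k^6}{32}\|A\|_4^4+o(J).$$

Write $Q=Q_{c_\infty}\le Q_c$. Since $c\to c_\infty$ and $\frac1{12}-\frac5{96}=\frac1{32}$, we arrive at

$$0\ge2Q(\eta_1)+4\Big(Q(\eta_2)+\frac{2k}3\int\eta_2\operatorname{Re}Z^2+\frac{k^2}{32}\|A\|_4^4\Big)+o(J). \tag{6.3}$$

**Step 4: conclusion.** Fix $\vartheta\in(\frac{32}{33},1)$. The spectrum of $\operatorname{Re}Z^2$ lies within $k/5$ of $\pm2k$, and $\|\operatorname{Re}Z^2\|_2^2=\frac12\|A\|_4^4$. Completing the square gives

$$\vartheta Q(\eta_2)+\frac{2k}3\int\eta_2\operatorname{Re}Z^2\ge-\frac{2k^2}{9\vartheta}\int\frac{|\widehat{\operatorname{Re}Z^2}|^2}{\mu}\,d\xi=-\frac{k^2}{33\,\vartheta}\|A\|_4^4+o(J).$$

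For some $\delta_0>0$ we also have $Q(\eta_1)\ge\delta_0\|A'\|_2^2$ and $Q(\eta_2)\ge\delta_0\|\eta_2\|_{H^2}^2$. Since $33\,\vartheta>32$, (6.3) gives $0\ge\delta_1J+o(J)$ for some $\delta_1>0$. This is impossible because $J>0$. ∎
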